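\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[1]{(\!(#1)\!)}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{\bf\large Time periodic problem of the Navier-Stokes equations in general\\
unbounded domains: non-uniqueness for arbitrarily small forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
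\maketitle

\begin{abstract}
\noindent
In bounded domains, half spaces and exterior domains of $\IR^3$ a small time periodic force generates a unique small time periodic solution of the Navier-Stokes equations. We show that this principle is false in general unbounded domains, even if the boundary is uniformly smooth. Given any smooth compactly supported force $f_0$ with non-zero mean, we construct a uniformly smooth domain and amplitudes $\eps_j\to0$ such that each force $\eps_jf_0$ generates at least three smooth stationary solutions satisfying the energy inequality. All nearby time periodic forces generate at least three time periodic solutions. For the force $\eps_jf_0$ no time periodic solution is small in $L^{3,\infty}$. The proof shows that a passive hollow obstacle of small capacity can convert one weak point force into any prescribed flow.
\end{abstract}

\section{Introduction}

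Let $\Omega\subset\IR^3$ be an unbounded domain, let $T>0$, and give $J=\IR/(T\mathbb Z)$ total measure $1$. We consider the time periodic problem
\begin{equation}\label{NS}
u_t-\Delta u+u\cdot\nabla u+\nabla p=f,\quad \dv u=0\quad\text{in }\Omega\times J,\qquad u=0\quad\text{on }\partial\Omega\times J .
\end{equation}
Put
\[
\ip{u,\zeta}=\int\nabla u:\nabla\zeta,\qquad \|u\|=\ip{u,u}^{1/2},\qquad B(u,v,\zeta)=-\int(u\cdot\nabla\zeta)\cdot v ,
\]
and let $\V(\Omega)$ be the closure of $C^\infty_{0,\sigma}(\Omega)$ with respect to $\|\cdot\|$. For $f\in L^2(J;\V(\Omega)')$, a \emph{$T$-periodic solution} is a field $u\in L^2(J;\V(\Omega))$ such that
\begin{equation}\label{weak}
\int_J\Big\{-\int u\cdot\zeta_t+\ip{u,\zeta}+B(u,u,\zeta)-\langle f,\zeta\rangle\Big\}\,dt=0,\qquad
\int_J\|u\|^2\,dt\le\int_J\langle f,u\rangle\,dt
\end{equation}
for all solenoidal $\zeta\in C_0^\infty(\Omega\times J)$. Thus the energy inequality is part of the definition. A stationary solution is $T$-periodic for every $T$, and it is smooth up to the boundary if $f$ and $\partial\Omega$ are smooth.

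\begin{assumption}\label{ass}
The domain $\Omega_0$ is $\IR^3$ or an exterior domain with $C^\infty$ boundary, and $f_0\in C_0^\infty(\Omega_0)$ is independent of time. The solution of the Stokes equations with force $f_0$ has the expansion $E(x)F+O(|x|^{-2})$, where $E$ is the fundamental tensor. We assume that the net force $F=F(\Omega_0)$ is not zero. If $\Omega_0=\IR^3$, this means $\int f_0\neq0$.
\end{assumption}

A domain is \emph{uniformly smooth} if, in all balls of a fixed radius centred on the boundary, it is the region above a graph, and for every $l$ the $C^l$ norms of these graphs are bounded. Our main result is the following.

\begin{thm}\label{main}
Let Assumption \ref{ass} hold and let $R_0>0$. There are a uniformly smooth domain $\Omega\subset\Omega_0$, which contains $\supp f_0$ and coincides with $\Omega_0$ in $B_{R_0}$, and positive numbers $\eps_j\to0$ and $\eps_j'$ with the following properties.
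\begin{enumerate}
\item[{\rm(i)}] For $f=\eps_jf_0$ problem \eqref{NS} has at least three stationary solutions.
\item[{\rm(ii)}] If $T\le j$ and $\|f-\eps_jf_0\|_{L^2(J;\V(\Omega)')}\le\eps_j'$, then \eqref{NS} has at least three $T$-periodic solutions.
\item[{\rm(iii)}] For $f=\eps_jf_0$ and any $T>0$, every $T$-periodic solution satisfies
\[\|u\|_{L^\infty(J;L^{3,\infty}(\Omega))}>c_0,\]
where $c_0>0$ is an absolute constant.
\end{enumerate}
\end{thm}

The forces $\eps_jf_0$ tend to zero in every weighted Sobolev norm, and the solutions in (i) tend to zero in $\V(\Omega)$. Nevertheless, both uniqueness and the existence of a solution which is small in $L^{3,\infty}$ fail.

\medskip
The small data theory of \eqref{NS} goes back to Serrin \cite{Serrin}. In unbounded domains it was developed by Kozono and Nakao \cite{KN}, by Yamazaki \cite{Yam} in $L^{3,\infty}$, and by Galdi and Sohr \cite{GS} with pointwise decay; Kang, Miura and Tsai \cite{KMT} found the asymptotic profile. Periodically moving boundaries are treated in \cite{FKTW} for bounded domains, in \cite{FT-half} for half spaces, and by Eiter and Shibata \cite{ES} and Farwig and Tsuda \cite{FT} for exterior domains. The last paper is our starting point. It constructs a locally unique solution which is small in weighted spaces, hence in $L^\infty(J;L^{3,\infty})$, and it proposes to extend this theory to other unbounded domains with non-compact boundary.

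Much is known for general domains. Periodic solutions exist by energy methods, see Maremonti and Padula \cite{MP}, and uniform smoothness suffices for the local-in-time theory of Farwig, Kozono and Sohr \cite{FKS}. Results on the global behaviour of small solutions, however, rest on decay estimates for the Stokes operator, which are proved for special geometries or taken as hypotheses, as in \cite{BP}. For the Laplacian the maximum principle yields estimates valid in every domain; see Xie \cite{Xie}, who also records Heywood's proposal to seek analogues for the Stokes operator. Theorem \ref{main} shows that no linear estimate can extend the small data theorem to all uniformly smooth domains.

The examples of non-uniqueness that we know are of other kinds. Those of Yudovich \cite{Yud} require large data. In those of Heywood \cite{Hey} the solutions have different fluxes at infinity, which cannot happen in $\V(\Omega)$. Those of Fujii \cite{Fujii} are $L^2$ solutions in the plane with rough forces.

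\medskip
{\bf New approach:} We use the boundary as an amplifier. A nozzle of size $a$ which emits the flux $q$ exerts a force of order $q/a$ on the fluid. If $N$ nozzles are fed in parallel through one hole, this hole may have size $N^{1/3}a$. The force which is needed there is then only $N^{-1/3}$ times the total force of the nozzles. We take $N\approx a^{-1}$ and place the nozzles at the tips of a thin hollow tree. In this way a weak source sustains a flow of large Reynolds number in a much larger chamber.

{\bf Difficulties:} The tree screens its own nozzles, and the screening is not a small perturbation because it accumulates over all scales. Moreover, to control the convective term we have to approximate a prescribed flow strongly in $L^4$, although the energy of the approximating flows is large. Finally, no force may be used outside $\supp f_0$, so that all errors have to be removed by solving the equations.

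{\bf Details of the strategy:}

(1) A chamber with three solutions. We adapt Yudovich's swirling flow \cite{Yud} to a chamber in which the critical eigenvalue is simple, and we use the genericity argument of Foias and Temam \cite{FoT}.

(2) Analysis outside the tree. A compactness iteration in the spirit of Avellaneda and Lin \cite{AL} shows that at most one half of the velocity is lost at each level. Hence the pressures at the tips detect every flow. By the duality between observation and control, cf.\ Lions \cite{Lions}, suitable fluxes at the tips produce any prescribed flow. Obstacles of small capacity are removed as in homogenization theory, cf.\ Allaire \cite{All}.

(3) Analysis inside the tree. The fluxes are realized by small circular holes of appropriate radii, all driven by a single force.

(4) Iteration. Seen from far away, an exterior domain with a small force is a weak point force. We put it in the place of the driving force and repeat the construction.

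\medskip
Sect.~2 collects notation, some explicit flows and the example of the chamber. Sects.~3 and 4 contain steps (2) and (3). In Sect.~5 we treat the nonlinear problem and prove Theorem \ref{main}.

\section{Preliminaries}

\subsection{Notations}

For an open set $G$ let $\HH(G)$ and $\V(G)$ be the closures of $C_0^\infty(G)^3$ and $C^\infty_{0,\sigma}(G)$ in $\dot H^1(\IR^3)\subset L^6$. Functions are extended by zero, $\|\cdot\|_q$ is the $L^q$ norm, and $\|\cdot\|_{-1}$ is the norm of $\HH(G)'$. A \emph{Stokes flow} is a solution of the homogeneous stationary Stokes system. Capacity means Newtonian capacity. The embedding $\dot H^1\subset L^{6,2}$ gives
\begin{equation}\label{lor}
\big\|\,|u|\,|v|\,\big\|_2\le c_*\|u\|_{L^{3,\infty}}\|v\| .
\end{equation}
We use the following standard facts, see \cite[Chapters III, IV]{Galdi}.

\smallskip
(P1) Let the bounded domain $G$ be a finite union of Lipschitz domains. For $d\in L^2(G)$ with mean zero there is $u\in\HH(G)$ with $\dv u=d$ and $\|u\|\le C\|d\|_2$. Dually, $\|p-\bar p\|_2\le C\|\nabla p\|_{-1}$, where $\bar p$ is the mean of $p$. The constant is invariant under scaling, and for a Lipschitz domain it depends only on the Lipschitz character. Every solenoidal element of $\HH(G)$ belongs to $\V(G)$.

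\smallskip
(P2) Let $(\varphi,p)$ be a Stokes flow in a ball of radius $\ell$, or in a half ball on whose flat side $\varphi=0$. Then it is smooth in the concentric (half) ball of radius $\ell/2$, and there $|\nabla\varphi|+|p|\le C\ell^{-3/2}(\|\nabla\varphi\|_2+\|p\|_2)$, with corresponding bounds for higher derivatives.

\begin{lem}\label{remov}
Let $D$ be bounded and open. Let $\Xi\subset D$ be a compact set of capacity zero which is contained in finitely many planes. Then $C^\infty_{0,\sigma}(D\setminus\Xi)$ is dense in $\V(D)$.
\end{lem}

\begin{proof}
If $z\in\V(D)$ is orthogonal to this space, then $\Delta z=\nabla p$ in $D\setminus\Xi$ for some $p$. The planes cut each ball in $D$ into finitely many convex pieces, so that $p\in L^2_{\rm loc}(D)$ by (P1). Since $\Xi$ has capacity zero, the equation holds in $D$. Hence $z=0$.
\end{proof}

\subsection{Some explicit flows}\label{S2.2}

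Fix a radial $\chi\in C_0^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$, and put $\chi_\ell=\chi(\cdot/\ell)$.

\smallskip
\emph{Truncated point force.} For $\beta\in\IR^3$ and $\tau>0$ let
\[
E_\tau\beta=\tfrac1{8\pi}(\Delta-\nabla\dv)(\chi_\tau|x|\beta),\qquad \psi_\tau=\delta_0+\tfrac1{8\pi}\Delta^2(\chi_\tau|x|).
\]
The field $E_\tau\beta$ is solenoidal, equals $E\beta$ in $B_{\tau/2}$ and vanishes outside $B_\tau$. The function $\psi_\tau$ is smooth, radial and supported in $\tau/2\le|x|<\tau$, and $\int\psi_\tau u=u(0)$ for biharmonic $u$. Moreover,
\begin{equation}\label{psi}
-\Delta E_\tau\beta=(\delta_0-\psi_\tau)\beta\ \text{ up to a gradient},\qquad \|\psi_\tau\beta\|_{-1}\le C|\beta|\tau^{-1/2}.
\end{equation}

\emph{Flow through a hole.} Let $n$ be a unit vector and let $\Gamma_\varrho$ be the disc of radius $\varrho$ about $0$ in the plane $x\cdot n=0$. The rest of this plane is called the wall. Sampson's flow $S^\varrho$, see \cite[Sect.~4-29]{HB}, is the axisymmetric Stokes flow outside the wall which vanishes on the wall and has flux $1$ through $\Gamma_\varrho$ in the direction $n$. Its pressure drop and its Dirichlet integral both equal $3\varrho^{-3}$. Let $\Pi^\varrho$ be its pressure, normalized on each side of the plane to vanish at infinity. For $|x|\ge2\varrho$ the pair $(S^\varrho,\Pi^\varrho)$ and its derivatives agree, up to a relative error $O(\varrho/|x|)$, with the homogeneous flow $(S^0,\Pi^0)$, where
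\[
S^0(x)=\frac3{2\pi}\,\frac{(x\cdot n)\,|x\cdot n|}{|x|^5}\,x .
\]
For $0\le\varrho\le\ell/4$ define, on the two halves of the shell $\ell/2<|x|<\ell$,
\[
g^\varrho=-\Delta(\chi_\ell S^\varrho)+\nabla(\chi_\ell\Pi^\varrho),\qquad d^\varrho=\nabla\chi_\ell\cdot S^\varrho ,
\]
and extend these functions by zero. Then $\int_{\pm x\cdot n>0}d^\varrho=\mp1$ and
\begin{equation}\label{gd}
\ell\|g^0\|_2+\|d^0\|_2\le C\ell^{-3/2},\qquad \ell\|g^\varrho-g^0\|_2+\|d^\varrho-d^0\|_2\le C\varrho\,\ell^{-5/2}.
\end{equation}
For $\varrho>0$ and solenoidal $\zeta$ vanishing on the wall in $B_\ell$ we have
\begin{equation}\label{hole}
\ip{\chi_\ell S^\varrho,\zeta}=3\varrho^{-3}\int_{\Gamma_\varrho}\zeta\cdot n+\int g^\varrho\cdot\zeta,\qquad
\int_{\Gamma_\varrho}|\zeta|\le C\varrho^{3/2}\|\nabla\zeta\|_{L^2(B_{2\varrho})}.
\end{equation}
If $(\varphi,p)$ is a Stokes flow in $B_\ell\cap\{x\cdot n>0\}$ which vanishes on the flat side, then
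\begin{equation}\label{recip}
\int_{x\cdot n>0}(d^0p-g^0\cdot\varphi)=-p(0).
\end{equation}
To see this, apply Green's formula outside a small half ball. In the limit, the terms on the half sphere which contain $\partial_n\varphi(0)$ vanish, since this vector is tangential and $S^0$ is axisymmetric.

\smallskip
\emph{A force in front of a wall.} Let $y=2\tau n$ and $\beta=-|\beta|n$. Let $(Z,p_Z)$ be the decaying solution of the Stokes equations in $x\cdot n>0$ with force $\psi_\tau(\cdot-y)\beta$ and zero boundary values. The half space Green tensor gives
\begin{equation}\label{Z1}
\|Z\|\le C|\beta|\tau^{-1/2},\qquad |Z|+|x|(|\nabla Z|+|p_Z|)\le C|\beta|\tau|x|^{-2}\quad(|x|\ge4\tau).
\end{equation}
Green's formula with $S^0$ determines $p_Z(0)$, and $\partial_nZ(0)=0$ by symmetry. By (P2) and scaling,
\begin{equation}\label{Z2}
p_Z(0)=-\beta\cdot S^0(y)=\frac{3|\beta|}{8\pi\tau^2},\qquad |\partial_nZ|+|p_Z-p_Z(0)|\le Cp_Z(0)\frac{|x|}{\tau}\quad\text{on }\Gamma_{\tau/2}.
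\end{equation}

\subsection{Small solutions in exterior domains}

For a domain $\Omega_0$ as in Assumption \ref{ass} let $U_e$ be the Stokes flow which vanishes on $\partial\Omega_0$ and satisfies $U_e-e\in\dot H^1$, where $e\in\IR^3$. Green's formula gives
\begin{equation}\label{F}
F(\Omega_0)\cdot e=\int f_0\cdot U_e .
\end{equation}
The next result is classical, see \cite[Chapters V, X]{Galdi} and \cite{NP}. It follows by contraction from the pointwise linear estimates, which can also be found in \cite[Proposition 3.1]{FT}.

\begin{prop}\label{inner}
For small $\eps>0$ there is a stationary solution $u_\eps$ in $\Omega_0$ with force $\eps f_0$ such that $|u_\eps|\le C\eps(1+|x|)^{-1}$ and, for large $|x|$,
\[
|u_\eps-\eps EF|+|x|\,|\nabla(u_\eps-\eps EF)|\le C(\eps^2|x|^{-1}+\eps|x|^{-2}).
\]
The constants depend only on $\Omega_0$ and $f_0$.
\end{prop}

\subsection{A chamber with three solutions}

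For a bounded domain $D$ and a solenoidal field $V\in L^4(D)$ define the compact operator $\K_V$ on $\V(D)$ by $\ip{\K_Vw,\zeta}=B(V,w,\zeta)+B(w,V,\zeta)$. It depends continuously on $V\in L^4$.

\begin{prop}\label{three}
There are a smooth bounded domain $D$, a field $0\ne W\in C^\infty_{0,\sigma}(D)$ and distinct $V^1,V^2,V^3\in\V(D)$ such that each $I+\K_{V^i}$ is invertible and
\begin{equation}\label{chamber}
\ip{V^i,\zeta}+B(V^i,V^i,\zeta)=\ip{W,\zeta}\qquad\text{for all }\zeta\in\V(D).
\end{equation}
\end{prop}

\begin{proof}
Use cylindrical coordinates $(r,\vartheta,z)$. For small $\gamma>0$ put $R=1/\gamma$, $t=|(r-R,z)|$ and $D=\{1<t<1+\gamma\}$. Following \cite{Yud}, take $V_0=R^4r^{-3}e_\vartheta$. For axisymmetric $w,\zeta$ a direct computation gives
\[
-\ip{\K_{V_0}w,\zeta}=2\int (R/r)^4(w_r\zeta_\vartheta+w_\vartheta\zeta_r).
\]
Hence $-\K_{V_0}$ is symmetric on axisymmetric fields. Its largest eigenvalue there is the supremum $\mu$ of
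\[
\mathcal Q(w)=\frac{2\int(R/r)^4w_rw_\vartheta}{\|w'\|\,\|w_\vartheta e_\vartheta\|},\qquad w'=w_re_r+w_ze_z=\frac Rr(-\psi_ze_r+\psi_re_z).
\]
We show that $\mu$ is simple for small $\gamma$. Note that $r/R=1+O(\gamma)$ and $t=1+O(\gamma)$ in $D$.

On a subspace of codimension one, the stream function $\psi$ can be taken to vanish on both boundary circles of the cross section. On each ray, $\psi_t$ then vanishes at both ends and has mean zero. The inequalities of Poincar\'e and Wirtinger give $\|\psi\|_2\le(1+o(1))\frac\gamma\pi\frac\gamma{2\pi}\|\psi_{tt}\|_2$ on the cross section. Integrating by parts in $z$ in the numerator, we obtain $\mathcal Q\le(1+o(1))\gamma^2/\pi^2$ on this subspace. On the other hand, for $\psi=\psi(t)$ with $\psi_t=\sin(\pi(t-1)/\gamma)$ and for $w_\vartheta=w_r$ we find $\mathcal Q=(\sqrt2+o(1))\gamma^2/\pi^2$. Thus $\mu$ is positive and simple.

The operator $\K_{V_0}$ commutes with rotations about the axis. On the orthogonal complement of the axisymmetric fields these rotations have no fixed vector, so that every real non-zero eigenvalue has even algebraic multiplicity there. For $\lambda$ slightly larger than $1/\mu$, the operator $I+\K_{\lambda V_0}$ is therefore invertible with Leray-Schauder index $-1$. The same is true for a swirling field $V\in C^\infty_{0,\sigma}(D)$ which is close to $\lambda V_0$ in $L^4$.

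The left side of \eqref{chamber} defines a smooth compact perturbation $\mathcal F$ of the identity on $\V(D)$, and $\ip{\mathcal F(u),u}=\|u\|^2$. Hence $\mathcal F$ has degree $1$. By the Sard-Smale theorem there is a regular value near $\mathcal F(V)$. It has a preimage of index $-1$ near $V$, and consequently at least two more preimages. By the inverse function theorem these three persist for a nearby value $W\in C^\infty_{0,\sigma}(D)$.
\end{proof}

\section{Analysis of the Stokes Equations outside a Tree}

The aim of this section and the next one is the following result.

\begin{prop}\label{real}
Let $D$ be a smooth bounded domain, let $0\neq W\in C^\infty_{0,\sigma}(D)$, let $\mathcal Z\subset\V(D)$ be finite, and let $\theta>0$. There are a domain $G\subset D$, a closed ball $\overline{B_\tau(y)}\subset G$ with $\tau\le1$, and a vector $\beta\ne0$ with the following properties.
\begin{enumerate}
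\item[{\rm(i)}] $G$ is a finite union of Lipschitz domains, $D\setminus G$ is compact, and $\dist(\zeta,\V(G))\le\theta$ for all $\zeta\in\mathcal Z$.
\item[{\rm(ii)}] $|\beta|^2\tau^{-1/2}\le\theta$.
\item[{\rm(iii)}] The solution $w\in\V(G)$ of the Stokes equations with force $\psi_\tau(\cdot-y)\beta$ satisfies $\|w-W\|_4\le\theta$.
\end{enumerate}
\end{prop}

We may assume that $\theta<\|W\|_4$.

\subsection{The tree}

The construction depends on a branching number $m\ge100$, on small numbers $\eta,\ell,\delta$, on a mesh size $s$ and on a depth $k$. They will be chosen in this order. Put $\rho=1/(10m)$, $\sigma=10^{-3}$ and
\[
r_j=s^{3/2}\rho^j,\qquad a=r_k,\qquad b_j=\delta\sqrt{r_ja}\le\delta r_j\qquad(0\le j\le k).
\]
Fix a ball $B_*$ with closure in $D\setminus\supp W$, and $d_*\in C_0^\infty(B_*)$ with $\int d_*=1$. Let $c_\nu$ be the centres of those cubes of a lattice of mesh $s$ which meet $\supp W$. For small $s$ these cubes lie in $D\setminus\overline{B_*}$. A word of level $|\alpha|=j$ is a tuple $\alpha=(\nu,i_1,\dots,i_j)$ with entries $i_l\in\{1,\dots,m\}$. For $|\alpha|=j$ define
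\[
c_{\alpha i}=c_\alpha+\frac{i\,r_j}{2m}e_1,\qquad z_\alpha=c_\alpha-r_je_2,\qquad \Sigma_{\alpha i}=[z_\alpha,z_{\alpha i}],\qquad Q_\alpha=c_\alpha+(-2r_j,2r_j)^3 .
\]
Choose a connected finite union of segments $\Sigma_0\subset D\setminus\overline{B_*}$ which contains the segments $[z_\nu,z_\nu-2r_0e_2]$ and is otherwise disjoint from the cubes $\overline{Q_\nu}$. We require that $\Sigma_0$ has a free end outside these cubes, near which it is parallel to $e_1$. With the octahedron $\OO=\{|x_1|+|x_2|+|x_3|\le1\}$ put
\[
K=(\Sigma_0+b_0\OO)\ \cup\bigcup_{1\le|\alpha|\le k}(\Sigma_\alpha+b_{|\alpha|}\OO)\ \cup\bigcup_{|\alpha|=k}(z_\alpha+\eta a\OO).
\]
The first two kinds of sets are the \emph{tubes}, and the last ones are the \emph{leaves}. For large $k$ the sets $G^+=D\setminus K$ and $G^-=\operatorname{int}K$ are connected, and both are finite unions of Lipschitz domains.

Let $\Xi$ be the closure of the union of $\Sigma_0$ and the segments $\Sigma_\alpha$ of all levels. It consists of countably many segments and finitely many Cantor sets of dimension $\log m/\log(10m)<1$. Hence Lemma \ref{remov} applies to $\Xi$. Since $K$ lies in any given neighbourhood of $\Xi$ for large $k$, we get
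\begin{equation}\label{invis}
\dist(\zeta,\V(G^+))\to0\quad\text{as }k\to\infty,\qquad\text{for every }\zeta\in\V(D).
\end{equation}

\begin{lem}\label{cell}
The cubes $Q_\alpha$ of one level are disjoint. Let $|\alpha|\le k$, and map $Q_\alpha$ onto $Q=(-2,2)^3$ by translation and dilation. Then the cubes $Q_{\alpha i}$ lie in $[-1,1]^3$, and:
\begin{enumerate}
\item[{\rm(i)}] The constant in {\rm(P1)} for $Q\setminus K$, and for $(-\frac32,\frac32)^3\setminus K$, is absolute.
\item[{\rm(ii)}] The capacity of $K\cap Q$ is at most $C\eta+\kappa_m(\delta)$, where $\kappa_m(\delta)\to0$ as $\delta\to0$, uniformly in $\alpha$, $s$ and $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $|\alpha|=j$. Centres of level $j$ are at least $5r_j$ apart, and the centres of the descendants of $\alpha$ lie within $0.6\,r_j$ of $c_\alpha$. This gives the first statements.

In its own tree, a tube of level less than $j$ lies in $(x-c_\alpha)\cdot e_2<-2r_j$. So $Q_\alpha$ meets only the tubes and leaves descending from $\alpha$, and at most $m$ tubes of level $j$. After scaling, $K\cap Q$ is therefore the closure of a set $\{|x_3|<t(x_1,x_2)\}$. Here $t$ has Lipschitz constant $\sqrt2$, satisfies $0\le t\le\max(\eta,\delta)$, and vanishes for $x_2\ge0$. Up to a null set, $Q\setminus K$ is the union of $Q\cap\{x_3>t\}$, $Q\cap\{x_3<-t\}$ and $Q\cap\{x_2>0\}$. These domains have uniform Lipschitz character and fixed overlaps. The smaller cube is treated in the same way. This proves (i).

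A tube of level $l\geq1$ has length at most $20mr_l$ and radius at most $\delta r_l$. Its capacity is thus $o(r_l)$ as $\delta\to0$, and the same holds for the part of $\Sigma_0+b_0\OO$ in $Q_\nu$ with $l=0$. A leaf has capacity $C\eta a$. Since $m^{l-j}r_l=10^{j-l}r_j$, subadditivity gives (ii).
\end{proof}

\subsection{Propagation to the leaves}

Let $h\in L^{4/3}(D)$, and let $(\varphi,p)\in\V(G^+)\times L^2(G^+)$ solve
\begin{equation}\label{dual}
-\Delta\varphi+\nabla p=h\quad\text{in }G^+,\qquad\int p\,d_*=0 .
\end{equation}
For $|\alpha|=j$ let $M_\alpha$ be the mean of $\varphi$ over $Q_\alpha$, and put
\[
X_\alpha=r_j^{-1/2}\big(\|\nabla\varphi\|_{L^2(Q_\alpha)}+\|p\|_{L^2(Q_\alpha)}\big),\qquad H_\alpha=r_j^{-1/4}\|h\|_{L^{4/3}(Q_\alpha)} .
\]
These quantities are invariant under the scaling $(\varphi,p,h)\mapsto(\varphi(r\cdot),rp(r\cdot),r^2h(r\cdot))$. By (P2) there is an absolute constant $C_0\ge1$ such that a Stokes flow in the whole cube $Q$, with mean $M$, satisfies
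\begin{equation}\label{C0}
\sup|\varphi-M|\le C_0\|\nabla\varphi\|_2,\qquad \sup|\nabla\varphi|+\sup|p|\le C_0(\|\nabla\varphi\|_2+\|p\|_2),
\end{equation}
with the suprema taken over $[-1,1]^3$. Put $A=4C_0$, and fix $m$ so large that
\begin{equation}\label{m}
64C_0\rho\le1,\qquad 20<\rho^{-\sigma}.
\end{equation}

\begin{lem}\label{iter}
If $\eta$ and $\delta$ are small enough, then for $|\alpha|<k$ and $1\le i\le m$
\[
|M_{\alpha i}|-AX_{\alpha i}\ge\tfrac12\big(|M_\alpha|-AX_\alpha\big)-CH_\alpha ,
\]
where $C$ depends only on $m$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $(\varphi_n,p_n,h_n)$ in $Q\setminus K_n$ with $C=n$, with a fixed $i$, and with the capacity of $K_n\cap Q$ tending to zero. Normalize $|M|+X=1$. The left side is then bounded below, so that $h_n\to0$ in $L^{4/3}$. For a subsequence, $(\varphi_n,p_n)\rightharpoonup(\varphi,p)$ in $H^1(Q)\times L^2(Q)$, and $M$ and $X$ converge.

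Choose $0\le\phi_n\le1$ which vanish near $K_n\cap Q$ and tend to $1$ in $H^1(Q)$. Testing with $\phi_n\zeta$, $\zeta\in C_0^\infty(Q)$, shows that $(\varphi,p)$ is a Stokes flow in $Q$. Next we test with $\omega(\varphi_n-\phi_n\varphi)$, where $0\le\omega\in C_0^\infty(Q)$. This field tends to $0$ weakly in $H^1$. Its divergence $\nabla\omega\cdot(\varphi_n-\phi_n\varphi)-\omega\nabla\phi_n\cdot\varphi$ tends to $0$ strongly in $L^2$. It follows that $\int\omega|\nabla(\varphi_n-\varphi)|^2\to0$. Lemma \ref{cell}(i) and the weak convergence now give $p_n\to p$ in $L^2((-\frac32,\frac32)^3)$.

Hence the quantities $M',X'$ of the small cube converge to those of $(\varphi,p)$. In the limit, \eqref{C0} gives $|M'-M|\le C_0X$ and $X'\le8\rho C_0X\le X/8$. Therefore
\[
|M'|-AX'\ge|M|-\tfrac38AX>\tfrac12(|M|-AX),
\]
which is a contradiction.
\end{proof}

Let $(U_e,p_e)$ denote the Stokes flow past $\OO$ with velocity $e\neq0$ and pressure $0$ at infinity. We claim that $p_e$ is negative somewhere on the open faces of $\OO$. Since $p_e$ is odd, it would otherwise vanish on all of them. Its nontangential maximal function lies in $L^2(\partial\OO)$ by \cite{FKV,MW}. The uniqueness theorem for the $L^2$ Dirichlet problem \cite{Dahl} would thus give $p_e\equiv0$. Then $U_e=\phi e$ with a harmonic function $\phi$ which vanishes on $\partial\OO$ and tends to $1$. This is incompatible with $\dv U_e=e\cdot\nabla\phi=0$, and the claim follows.

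By linearity in $e$ and compactness, there are finitely many points $\xi^1,\dots,\xi^L$ on the open faces such that
\begin{equation}\label{points}
\min_lp_e(\xi^l)<0\qquad\text{for every }e\ne0 .
\end{equation}
Enumerate the corresponding points $z_\alpha+\eta a\xi^l$ on all leaves as $\xi_1,\dots,\xi_N$, and let $n_i$ be the normal at $\xi_i$ which points out of $K$. Note that $N\le C(s)m^k\le C(s)a^{-1}$.

Put $\ell_i=\ell a$. Given $\eta$, we choose $\ell$ and $\delta$ so small that the balls $B_{\ell_i}(\xi_i)$ are disjoint, avoid the tubes, and are cut by a face into one half in $G^+$ and one half in $G^-$. Let $g_i^\varrho,d_i^\varrho$ be the functions of Subsect.~\ref{S2.2} for the ball $B_{\ell_i}(\xi_i)$ and the normal $n_i$. The \emph{observation} at $\xi_i$ is
\[
\pi_i=\int_{G^+}(d_i^0p-g_i^0\cdot\varphi).
\]

\begin{lem}\label{leaf}
If $\eta$ is small enough, and $\delta$ is small enough depending on $\eta$ and $\ell$, then for $|\alpha|=k$
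\[
|M_\alpha|-AX_\alpha\le C\Big(a\sum_{\xi_i\in Q_\alpha}\pi_i^++H_\alpha\Big),
\]
where $C$ is independent of $s$ and $k$.
\end{lem}

\begin{proof}
After scaling, the cube is $Q$ and the leaf is $L_\eta=z+\eta\OO$ with $z=-e_2$.

\emph{Step 1.} We show the following for small $\eta$. If $(\varphi,p)$ is a Stokes flow in $Q\setminus L_\eta$ with $\varphi=0$ on $L_\eta$ and $|M|=1\ge AX$, then $p(z+\eta\xi^l)<0$ for some $l$.

Consider a sequence of such flows with $\eta\to0$. The distribution $\mu=-\Delta\varphi+\nabla p\in H^{-1}(Q)$ is supported in $L_\eta$, and $\langle\mu,\varphi\rangle=0$. Let $u=E*\mu$. Then $v=\varphi-u$ is a Stokes flow in $Q$, and near $z$ its $C^1$ norm is at most $C(1+\|u\|)$. Choose a solenoidal $\tilde v$ with support in $B_{2\eta}(z)$ which equals $v$ near $L_\eta$ and satisfies $\|\tilde v\|\le C\eta^{1/2}(1+\|u\|)$. From
\[
\|u\|^2=\langle\mu,u\rangle=-\langle\mu,v\rangle=-\ip{u,\tilde v}
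\]
we get $\|u\|\le C\eta^{1/2}$. The pressure of $u$ obeys the same bound in $L^2(\IR^3\setminus L_\eta)$, so that the pressure of $v$ is bounded near $z$.

By \eqref{C0}, $v(z)\to e$ along a subsequence, with $|e|\ge3/4$. The fields $u(z+\eta\,\cdot)$ are bounded in $\dot H^1$. They are Stokes flows outside $\OO$, and they converge smoothly to $-e$ on $\OO$. Hence they converge to $U_e-e$, and by boundary regularity $\eta p(z+\eta\xi^l)\to p_e(\xi^l)$. Now \eqref{points} proves the assertion.

\emph{Step 2.} Fix such an $\eta$. If the lemma fails, there are counterexamples with $\delta\to0$ and $C\to\infty$, which we normalize by $|M|=1$. Then $AX\le1$, while $H$ and the positive parts of the scaled observations tend to zero. The capacity of the tubes in $Q$ tends to zero. As in the proof of Lemma \ref{iter}, a weak limit is a Stokes flow in $Q\setminus L_\eta$ which vanishes on $L_\eta$, and it satisfies $|M|=1\ge AX$. The observations are weakly continuous. By \eqref{recip}, the limit has $p(z+\eta\xi^l)\ge0$ for all $l$. This contradicts Step 1.
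\end{proof}

From now on $\eta$, $\ell$ and $\delta$ are fixed such that both lemmas hold.

\subsection{Control by fluxes at the leaves}

The free end of $\Sigma_0+b_0\OO$ carries four faces of an octahedron. Let $\xi_0$ be the centre of one of them, let $n_0$ be its outer normal, and put $\ell_0=b_0/10$. Define
\[
\omega^+=B_*\cup\bigcup_\nu(Q_\nu\setminus K)\cup\big(B_{\ell_0}(\xi_0)\cap G^+\big),\qquad
\omega^-=\bigcup_{i=0}^N\big(B_{\ell_i}(\xi_i)\cap G^-\big).
\]

\begin{lem}\label{div}
For $d\in L^2(\omega^\pm)$ with mean zero there is $u\in\HH(G^\pm)$ with $\dv u=d$ and $\|u\|\le C\|d\|_2$. For such $d$, the solution $w\in\HH(G^\pm)$ of $-\Delta w+\nabla p=g$, $\dv w=d$ satisfies
\begin{equation}\label{apriori}
\|w\|+\|p\|_{L^2(\omega^\pm)}\le C(\|g\|_{-1}+\|d\|_2),
\end{equation}
provided that $p$ has mean zero on $\omega^\pm$. The constants may depend on $s$, but not on $k$.
\end{lem}

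\begin{proof}
For the sign $+$ we use Lemma \ref{cell}(i) in the sets $Q_\nu\setminus K$. We also use (P1) in an outer half ball of fixed radius at $\xi_0$, which lies in $G^+$ because the last tube is convex. It remains to solve the divergence equation in one fixed Lipschitz domain, compactly contained in $D\setminus\Xi$, which contains $B_*$ and overlaps each of these sets in a fixed ball.

For the sign $-$, we apply (P1) in each half ball to replace $d$ there by $t_i$ times a standard bump of integral $1$. Here $\sum_{i\ge1}t_i^2\le Ca^3\|d\|_2^2$. We then carry the fluxes $t_i$ through the tree to the half ball at $\xi_0$. Passing a flux $t$ from a ball of radius about $b$ to an overlapping one costs the energy $Ct^2b^{-3}$. A tube of level $j$ is covered by a chain of $Cr_j/b_j$ such balls. The squares of the fluxes in the tubes of level $j$ add up to at most $Cm^{k-j}\sum_{i\geq1} t_i^2$. So level $j$, including the case $j=0$, costs at most
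\[
Cm^{k-j}r_jb_j^{-4}a^3\|d\|_2^2\le C\,10^{j-k}\|d\|_2^2 .
\]
Summation over $j$ proves the first assertion. The estimate \eqref{apriori} follows by testing with $w-u$, and then with a field whose divergence is $p1_{\omega^\pm}$.
\end{proof}

For $q=(q_1,\dots,q_N)$ put $q_0=\sum_{i\ge1}q_i$. Let $w_q\in\HH(G^+)$ solve
\[
-\Delta w_q+\nabla p_q=-\sum_{i\ge1}q_ig_i^0,\qquad \dv w_q=-\sum_{i\ge1}q_id_i^0-q_0d_*\qquad\text{in }G^+ .
\]
Testing this system and \eqref{dual} against each other gives
\begin{equation}\label{duality}
\int w_q\cdot h=\sum_{i\ge1}q_i\pi_i .
\end{equation}

\begin{prop}\label{control}
There is $s>0$ such that, for all large $k$, some $q$ with $0\le q_i\le a^{2-\sigma}$ for $1\le i\le N$ satisfies $\|w_q-W\|_4\le\theta/2$.
\end{prop}

\begin{proof}
The fields $w_q$ with $0\le q_i\le a^{2-\sigma}$ form a compact convex subset of $L^4(D)$. By the Hahn-Banach theorem and \eqref{duality}, it suffices to show that
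\begin{equation}\label{obs}
\int W\cdot h\le\frac\theta2+a^{2-\sigma}\sum_{i\ge1}\pi_i^+\qquad\text{whenever }\|h\|_{4/3}=1 .
\end{equation}
In this proof $C$ does not depend on $s$ or $k$.

Let $(\varphi_D,p_D)$ solve \eqref{dual} with $D$ in place of $G^+$, so that $\|\varphi_D\|+\|p_D\|_2\le C$. The fields $\varphi_D$ form a precompact subset of $\V(D)$, and $\varphi$ is the orthogonal projection of $\varphi_D$ onto $\V(G^+)$. By \eqref{invis}, $\|\varphi-\varphi_D\|\to0$ as $k\to\infty$, uniformly in $h$. In $G^+$ we have $\nabla(p-p_D)=\Delta(\varphi-\varphi_D)$. Lemma \ref{div} and the normalization by $d_*$ thus give $\|p-p_D\|_{L^2(\omega^+)}\to0$. For $k\ge k(s)$ we conclude that
\[
\|\varphi\|+\|p\|_{L^2(\omega^+)}\le C,\qquad \int W\cdot h=\ip{W,\varphi_D}\le\frac\theta4+C\int_{\supp W}|\varphi| .
\]
On a lattice cube, the mean of $|\varphi-M_\nu|$ is at most $Cr_0^{-1/2}$ times the $L^2$ norm of $\nabla\varphi$ on that cube, by the Sobolev-Poincar\'e inequality. There are at most $Cs^{-3}$ cubes, and $s^{3/2}r_0^{-1/2}=s^{3/4}$. Hence
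\[
\int_{\supp W}|\varphi|\le s^3\sum_\nu\big(|M_\nu|-AX_\nu\big)+Cs^{3/4}.
\]
We apply Lemma \ref{iter} along each branch and Lemma \ref{leaf} at its end. Averaging over the $m^k$ branches of each tree, we get
\[
s^3\sum_\nu\big(|M_\nu|-AX_\nu\big)\le Cs^3(2/m)^ka\sum_{i\ge1}\pi_i^++C\sum_{j=0}^k2^js^3m^{-j}\sum_{|\alpha|=j}H_\alpha .
\]
The cubes of one level are disjoint. By H\"older's inequality,
\[
s^3m^{-j}\sum_{|\alpha|=j}H_\alpha\le Cs^3m^{-j}r_j^{-1/4}(s^{-3}m^j)^{1/4}=Cs^{15/8}(10/m^2)^{j/4}.
\]
Since $m\ge100$, the sum over $j$ is at most $Cs^{15/8}$. We fix $s$ so small that the terms $Cs^{3/4}$ and $Cs^{15/8}$ contribute at most $\theta/4$. Finally, $(2/m)^k=20^ka/r_0$, and $20^k=o(a^{-\sigma})$ by \eqref{m}. This gives \eqref{obs} for large $k$.
\end{proof}

\section{Analysis of the Flow through the Tree}

We fix $s$ and take $q$ from Proposition \ref{control}. In this section $C$ is independent of $k$. Note that
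\begin{equation}\label{qsize}
0<q_0\le Ca^{1-\sigma},\qquad \sum_{i\ge1}q_i^2\ell_i^{-3}\le Ca^{-2\sigma},\qquad \ell_0\sim a^{1/2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{real}]
\emph{Step 1. The holes.} Put
\[
P=a^{-1-7\sigma},\qquad \varrho_i=(3q_i/P)^{1/3}\quad(0\le i\le N),\qquad \tau=a^{2/3-3\sigma}.
\]
Then $\varrho_i\le Ca^{1+2\sigma}$ for $i\ge1$, and $\varrho_0\le Ca^{2/3+2\sigma}$. In particular $\varrho_i\ll\ell_i$ and $\varrho_0\ll\tau\ll\ell_0$. Let $\Gamma_i\subset\partial K$ be the open disc of radius $\varrho_i$ about $\xi_i$, which is empty if $q_i=0$. Define
\[
G=G^+\cup G^-\cup\bigcup_{i=0}^N\Gamma_i,\qquad y=\xi_0+2\tau n_0,\qquad \beta=-\tfrac{16\pi}3P\tau^2n_0,\qquad g=\psi_\tau(\cdot-y)\beta .
\]
Assertion (i) holds for large $k$ by \eqref{invis}. Since $|\beta|=Ca^{1/3-13\sigma}$, we have $|\beta|^2\tau^{-1/2}\le Ca^{1/3-25\sigma}$, which gives (ii).

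\emph{Step 2. An approximate solution.} Let $Y_i$ be the field $\chi_{\ell_i}S^{\varrho_i}$ with centre $\xi_i$ and normal $n_i$, and $Y_i=0$ if $q_i=0$. Let $Z$ be the half space solution of Subsect.~\ref{S2.2} with the force $g$ and origin $\xi_0$. By \eqref{Z2}, $p_Z(\xi_0)=2P$. Put $\chi_0=\chi_{\ell_0}(\cdot-\xi_0)$ and
\[
w^0=\sum_{i\ge1}q_iY_i-q_0Y_0+\chi_0Z\in\HH(G),\qquad \mathsf d=\dv w^0,\qquad \mathsf g=\sum_{i\ge1}q_ig_i^{\varrho_i}-q_0g_0^{\varrho_0}+g_Z .
\]
Here $g_Z=-\Delta(\chi_0Z)+\nabla(\chi_0p_Z)-g$ in $G^+$ and $g_Z=0$ elsewhere. Both $\mathsf g$ and $\mathsf d$ are supported in the shells $\ell_i/2\le|x-\xi_i|\le\ell_i$, and $\mathsf d$ has mean zero on $G^+$ and on $G^-$.

For $\zeta\in\V(G)$ the fluxes $\Phi_i=\int_{\Gamma_i}\zeta\cdot n_i$ satisfy $\sum_{i\ge0}\Phi_i=0$. We use \eqref{hole}, the relation $3q_i\varrho_i^{-3}=P$, and Green's formula for $\chi_0Z$. This gives
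\[
\ip{w^0,\zeta}=P\sum_{i\ge1}\Phi_i-P\Phi_0+\int_{\Gamma_0}(p_Zn_0-\partial_{n_0}Z)\cdot\zeta+\int(g+\mathsf g)\cdot\zeta .
\]
The first two terms add up to $-2P\Phi_0$, which cancels the contribution of $p_Z(\xi_0)$. By \eqref{Z2} and \eqref{hole},
\begin{equation}\label{res1}
\Big|\ip{w^0,\zeta}-\int(g+\mathsf g)\cdot\zeta\Big|\le CP\varrho_0^{5/2}\tau^{-1}\|\zeta\|\le Ca^\sigma\|\zeta\| .
\end{equation}
Let $(w',p')$ solve $-\Delta w'+\nabla p'=-\mathsf g$, $\dv w'=-\mathsf d$ separately in $G^+$ and in $G^-$, with zero boundary values. The cut-off of $Z$ contributes at most $C|\beta|\tau\ell_0^{-3/2}\le Ca^{1/4-16\sigma}$ to $\|\mathsf g\|_{-1}+\|\mathsf d\|_2$, by \eqref{Z1} and Poincar\'e's inequality in half balls. The hole $\Gamma_0$ contributes at most $Cq_0\ell_0^{-3/2}\le Ca^{1/4-\sigma}$. Hence \eqref{gd}, \eqref{qsize} and \eqref{apriori} yield
\begin{equation}\label{wprime}
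\|w'\|+\|p'\|_{L^2(\omega^+\cup\omega^-)}\le Ca^{-\sigma},\qquad \|w'1_{G^+}-w_q\|\le Ca^\sigma .
\end{equation}
For the second estimate we also used $\varrho_i/\ell_i\le Ca^{2\sigma}$.

\emph{Step 3. The error.} The field $\tilde w=w^0+w'$ is solenoidal, so that $\tilde w\in\V(G)$ by (P1). For $\zeta\in\V(G)$, the expression $\ip{w',\zeta}+\int\mathsf g\cdot\zeta$ is the integral over the holes of $\zeta$ times the jump of $\partial_{n_i}w'-p'n_i$. In both halves of $B_{\ell_i/2}(\xi_i)$ the pair $(w',p')$ is a Stokes flow. By (P2), \eqref{hole}, \eqref{wprime} and the Cauchy-Schwarz inequality,
\[
\Big|\ip{w',\zeta}+\int\mathsf g\cdot\zeta\Big|\le C\max_{i\ge0}(\varrho_i/\ell_i)^{3/2}\,a^{-\sigma}\|\zeta\|\le Ca^{2\sigma}\|\zeta\| .
\]
Together with \eqref{res1} this shows that the exact solution satisfies $\|w-\tilde w\|\le Ca^\sigma$.

It remains to estimate $w''=w^0+w'1_{G^-}$. We have
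\[
\|w''\|\le C\big((Pq_0)^{1/2}+|\beta|\tau^{-1/2}+a^{-\sigma}\big)\le Ca^{-12\sigma}.
\]
The support of $w''$ lies in $K\cup\bigcup_i\overline{B_{\ell_i}(\xi_i)}$. The measure of this set is at most
\[
C\Big(b_0^2+\sum_jm^jr_jb_j^2+Na^3\Big)\le Ca .
\]
By the inequalities of H\"older and Sobolev, $\|w''\|_4\le Ca^{1/12-12\sigma}$. Hence $\|w-w_q\|_4\to0$ as $k\to\infty$, and (iii) follows from Proposition \ref{control}.
\end{proof}

\section{Nonlinear Estimates}

Let $D$, $W$ and $V^1,V^2,V^3$ be as in Proposition \ref{three}. Fix a ball $B_R\supset\overline D$ and a segment $I$ which joins $\partial D$ to $\partial B_R$ outside $D$. Fix also a dense sequence $(\zeta^l)$ in $\V(D)$. We say that open sets $G_n$ \emph{converge to $D$} if
\begin{itemize}
\item[(C1)] $G_n\cap B_R\subset D\cup\{x:\dist(x,I)<1/n\}$, and
\item[(C2)] each $\zeta^l$ is the limit of fields $\zeta^l_n\in C^\infty_{0,\sigma}(G_n\cap D)$.
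\end{itemize}
By (C1), any weak limit of fields $z_n\in\V(G_n)$ vanishes a.e.\ in $B_R\setminus D$, so that its restriction to $D$ lies in $\V(D)$. For a stationary field $v$ and a force $f$ define the residual
\[
\CR[v,f]\zeta=\langle f,\zeta\rangle-\ip{v,\zeta}-B(v,v,\zeta).
\]
The norm of $L^2(J;\V)$ is denoted by $\|\cdot\|_J$.

\begin{lem}\label{persist}
Let $G_n$ converge to $D$, let $T_n\to0$, and put $J_n=\IR/(T_n\mathbb Z)$. Let $v_n\in C^\infty_{0,\sigma}(G_n\cap D)$ converge in $L^{3,\infty}$ to $V\in\{V^1,V^2,V^3\}$. Let $f_n$ be forces such that $\CR[v_n,f_n]\to0$ in $L^2(J_n;\V(G_n)')$. Then for large $n$ there is a $T_n$-periodic solution $u_n$ in $G_n$ with force $f_n$, and $\|u_n-v_n\|_{J_n}\to0$. If $f_n$ is independent of time, $u_n$ can be taken stationary.
\end{lem}

\begin{proof}
Choose $\gamma_n\to0$ such that the norm of $\CR_n=\CR[v_n,f_n]$ is $o(\gamma_n)$. Let $Y\subset C^\infty_{0,\sigma}(G_n)$ be a finite dimensional space containing $v_n$ and $\zeta_n^1,\dots,\zeta_n^n$. Let $X$ be the space of trigonometric polynomials on $J_n$ of some fixed degree with values in $Y$. In the stationary case the degree is zero. For $\lambda\in[0,1]$ we seek $z\in X$ such that, for all $\zeta\in X$,
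\begin{equation}\label{gal}
\int_{J_n}\Big\{\int z_t\cdot\zeta+\ip{z,\zeta}+B(v_n,z,\zeta)+B(z,v_n,\zeta)+\lambda B(z,z,\zeta)-\lambda\CR_n\zeta\Big\}\,dt=0 .
\end{equation}
We claim that, for large $n$ and any such $X$ and $\lambda$, there is no solution with $\|z\|_{J_n}=\gamma_n$.

Suppose that there are such solutions along a subsequence, and put $z_n=z/\gamma_n$. Test \eqref{gal} with $\zeta^l_n$ times a non-constant Fourier mode of frequency $2\pi j/T_n$. By \eqref{lor}, the $j$-th Fourier coefficient of $t\mapsto\int z_n\cdot\zeta^l_n$ is bounded by $C_lT_n/|j|$. Next test with $\zeta^l_n$ itself. The quadratic term and the residual disappear in the limit. So any weak limit of the time averages of $z_n$, restricted to $D$, lies in the kernel of $I+\K_V$, and thus it vanishes on $D$. Altogether,
\[
\int z_n\cdot\zeta^l\to0\quad\text{in }L^2(J_n)\qquad\text{for every }l .
\]
By (C1) and Rellich's theorem, for each $\kappa>0$ there is $l_0$ such that
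\[
\|z\|_{L^2(D)}\le\kappa\|z\|+l_0\sum_{l\le l_0}\Big|\int z\cdot\zeta^l\Big|\qquad\text{for }z\in\V(G_n),\ n\ge l_0 .
\]
Indeed, otherwise we would obtain a non-zero element of $\V(D)$ which is $L^2$-orthogonal to $\V(D)$. It follows that $z_n\to0$ in $L^2(J_n;L^2(D))$.

Finally, test \eqref{gal} with $z$. For any $V'\in C_0^\infty(D)$ we obtain
\[
1=-\int_{J_n}B(z_n,v_n,z_n)\,dt+o(1)\le c_*\|v_n-V'\|_{L^{3,\infty}}+\|V'\|_\infty\|z_n\|_{L^2(J_n;L^2(D))}+o(1).
\]
This is a contradiction if $V'$ is close to $V$ in $L^3$, and the claim is proved.

For $\lambda=0$ the problem \eqref{gal} is linear. By the claim it has only the trivial solution, so its Brouwer degree on the ball $\|z\|_{J_n}<\gamma_n$ is $\pm1$. Hence there is a solution in this ball for $\lambda=1$. Since $v_n\in Y$, the field $u=v_n+z$ is a Galerkin approximation of \eqref{NS}, and it satisfies the energy equality.

Now fix $n$, and let $Y$ and, in the periodic case, the degree increase. The bound for the Fourier coefficients makes $\int u\cdot\zeta$ precompact in $L^2(J_n)$ for every solenoidal test field $\zeta$. These functionals separate the points of $\V(G_n)$, because a solenoidal and irrotational field in $\dot H^1(\IR^3)$ vanishes. By Rellich's theorem as above, a subsequence converges strongly in $L^2(J_n;L^2_{\rm loc})$. Its limit satisfies \eqref{weak}.
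\end{proof}

The next proposition is one step of the construction.

\begin{prop}\label{step}
Let Assumption \ref{ass} hold, let $j\in\mathbb N$ and let $R_0>0$. There are a smooth exterior domain $\Omega_1\subset\Omega_0$ and positive numbers $\eps<1/j$, $\eps'$, $R_1$ with the following properties.
\begin{enumerate}
\item[{\rm(a)}] $\Omega_1$ coincides with $\Omega_0$ in $B_{R_0}$, and $\Omega_1,f_0$ satisfy Assumption \ref{ass}. The new part of the boundary has distance at least $2$ from $\partial\Omega_0$. In each unit ball centred on it, $\Omega_1$ is the region above a graph whose $C^j$ norm is at most $1$.
\item[{\rm(b)}] Assertions {\rm(i)--(iii)} of Theorem \ref{main} hold, with $\eps_j=\eps$ and $\eps_j'=\eps'$, in every domain $\Omega\subset\Omega_1$ which coincides with $\Omega_1$ in $B_{R_1}$.
\end{enumerate}
\end{prop}

\begin{proof}
We carry out a construction for each $n$ and take $n$ large at the end. The symbol $o(1)$ refers to $n\to\infty$, and $C$ is independent of $n$.

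\emph{Step 1. The chamber.} Apply Proposition \ref{real} with $\theta=1/n$, and with $\mathcal Z$ consisting of $\zeta^1,\dots,\zeta^n$ and the three fields $V^i-W$. Put $g=\psi_\tau(\cdot-y)\beta$. Let $z^i$ be the projection of $V^i-W$ onto $\V(G)$, and let $v^i=w+z^i$. Then $v^i\to V^i$ in $L^4$. By \eqref{chamber}, for $\zeta\in\V(G)$,
\[
\CR[v^i,g]\zeta=\ip{V^i-W-z^i,\zeta}+B(V^i,V^i,\zeta)-B(v^i,v^i,\zeta).
\]
Since $\|w\|\le C|\beta|\tau^{-1/2}$ by \eqref{psi}, we obtain
\begin{equation}\label{small}
\|v^i-V^i\|_4+\|\CR[v^i,g]\|_{\V(G)'}+|\beta|^2\tau^{-1/2}+|\beta|\,(1+\|v^i\|)=o(1).
\end{equation}

\emph{Step 2. Opening the chamber.} For $t>0$ put
\[
G^t=G\cup\{x:\dist(x,I)<t\}\cup\{|x|>R\}.
\]
As $t\downarrow0$, the spaces $\V(G^t)$ decrease to a space whose elements, restricted to $D$, lie in $\V(G)$. The functional $\CR[v^i,g]$ depends only on such restrictions. Hence \eqref{small} holds with $G^t$ in place of $G$ for some $t<1/n$.

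The connected set $G^t$ is an increasing union of smooth exterior domains. We choose one of them, $G'$, so large that it contains $\overline{B_\tau(y)}$ and the supports of good approximations in $C^\infty_{0,\sigma}(G)$ of $v^1,v^2,v^3$ and $\zeta^1,\dots,\zeta^n$. Let $U$ be the Stokes flow in $G'$ which vanishes on $\partial G'$ and tends to $\beta$ at infinity. The function $\beta\cdot U$ is real analytic and not identically zero. After a slight shift of $y$, and thus of $g$, we have
\begin{equation}\label{nonzero}
\beta\cdot U(y)\neq0 .
\end{equation}
By Lemma \ref{remov} with $\Xi=\{y\}$, the approximations may be taken to vanish near $y$. We may therefore assume that $v^i\in C^\infty_{0,\sigma}((G'\cap D)\setminus\{y\})$, that \eqref{small} holds with $G'$, and that $\zeta^1,\dots,\zeta^n$ have distance at most $2/n$ from this space of test fields.

\emph{Step 3. Inserting $\Omega_0$.} Put $\eps=|\beta|/|F|$, where $F=F(\Omega_0)$, and rotate $\Omega_0$ and $f_0$ so that $\eps F=\beta$. For a large number $\Lambda\ge(|\beta|\tau)^{-1}$ define
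\[
\Omega_1=\Omega_0\cap\Lambda(G'-y),\qquad \Omega_1^*=y+\Lambda^{-1}\Omega_1,\qquad f^*=\eps\Lambda^3f_0(\Lambda(\cdot-y)).
\]
Problem \eqref{NS} in $\Omega_1$ with force $\eps f_0$ and period $T$ is equivalent to the problem in $\Omega_1^*$ with force $f^*$ and period $T/\Lambda^2$. We take $\Lambda$ so large that $j/\Lambda^2\le1/n$, and that $\supp f^*$ and the complement of $y+\Lambda^{-1}\Omega_0$ lie in $B_{\tau/8}(y)$ and avoid the supports of the test fields of Step 2.

Let $u^*=\Lambda u_\eps(\Lambda(\cdot-y))$, with $u_\eps$ from Proposition \ref{inner}. In the next formulas $y$ is the origin. On the shell $\tau/4<|x|<\tau$, the difference $u^*-E\beta$ is bounded by $C|\beta|^2\tau^{-1}$ and its gradient by $C|\beta|^2\tau^{-2}$. It has no flux through spheres. Put
\[
\tilde u=E_\tau\beta+\chi_\tau(u^*-E\beta)-u',
\]
where $u'$ is given by (P1) in the shell $\tau/2<|x|<\tau$ and makes $\tilde u$ solenoidal. Then $\tilde u\in\V(\Omega_1^*\cap B_\tau)$ and $\tilde u=u^*$ in $B_{\tau/2}$. Moreover,
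\[
\|\tilde u\|_{L^{3,\infty}}\le C|\beta|,\qquad \|\nabla(\tilde u-E_\tau\beta)\|_{L^2(|x|>\tau/4)}+\|\tilde u\|^2_{L^4(|x|>\tau/4)}\le C|\beta|^2\tau^{-1/2}.
\]
By a cut-off and (P1), any $\zeta\in C^\infty_{0,\sigma}(\Omega_1^*)$ is a sum of solenoidal fields $\zeta_1+\zeta_2$ with $\|\zeta_1\|+\|\zeta_2\|\le C\|\zeta\|$, where $\zeta_1$ vanishes outside $B_{\tau/2}$ and $\zeta_2$ vanishes in $B_{\tau/4}$. The equation for $u^*$ gives $\CR[\tilde u,f^*-g]\zeta_1=0$. By \eqref{psi}, $\ip{E_\tau\beta,\zeta_2}=-\int g\cdot\zeta_2$. Hence
\[
\|\CR[\tilde u,f^*-g]\|_{\V(\Omega_1^*)'}\le C|\beta|^2\tau^{-1/2}.
\]
By \eqref{lor}, the mixed terms $B(\tilde u,v^i,\cdot)$ and $B(v^i,\tilde u,\cdot)$ have norm at most $C|\beta|\,\|v^i\|$. We add these estimates to \eqref{small} and approximate $\tilde u+v^i$ by test fields. This yields $v_n^i\in C^\infty_{0,\sigma}(\Omega_1^*\cap D)$ with
\begin{equation}\label{final}
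\|v_n^i-V^i\|_{L^{3,\infty}}+\|\CR[v_n^i,f^*]\|_{\V(\Omega_1^*)'}=o(1),\qquad i=1,2,3 .
\end{equation}

\emph{Step 4. Proof of {\rm(a)}.} For fixed $n$ the geometric assertions hold if $\Lambda$ is large. We check that $F(\Omega_1)\ne0$ for large $\Lambda$. The Stokes flow in $\Omega_1$ with limit $\beta$ has the form $U(y+\cdot/\Lambda)+z_\Lambda$. Here $z_\Lambda$ has the least norm among all fields in $\V(\Lambda(G'-y))$ which equal $-U(y+\cdot/\Lambda)$ outside $\Omega_0$. Comparison with a solenoidal cut-off in a fixed ball shows that $\|z_\Lambda\|$ is bounded as $\Lambda\to\infty$. So these flows converge locally to the Stokes flow in $\Omega_0$ with limit $U(y)$. By \eqref{F} and \eqref{nonzero},
\[
F(\Omega_1)\cdot\beta\to F\cdot U(y)=\eps^{-1}\beta\cdot U(y)\ne0 .
\]

\emph{Step 5. Proof of {\rm(b)}.} Choose $R_1$ such that $B_{R_1}\supset\Lambda(B_R-y)$. Choose $\eps'$ such that the perturbations of the force allowed in (ii) have norm at most $1/n$ after scaling. For each $n$ take any $\Omega$ as in (b), and let $G_n=y+\Lambda^{-1}\Omega$. These sets converge to $D$. Since $\V(G_n)\subset\V(\Omega_1^*)$, the estimate \eqref{final} holds in $G_n$.

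For any choice of periods $T\le j$ and of admissible forces, Lemma \ref{persist} gives solutions $u_n^i$ with $\|u_n^i-v_n^i\|_{J_n}=o(1)$. They are distinct for large $n$, because the fields $v_n^i$ have distinct limits in $L^{3,\infty}(D)$. All choices were arbitrary, so (i) and (ii) hold for all of them once $n$ is large.

To prove (iii), put $c_0=1/(2c_*)$. Suppose that $u$ is a periodic solution in $G_n$ with force $f^*$ whose norm in $L^\infty(J;L^{3,\infty})$, which is invariant under scaling, is at most $c_0$. Let $v=v_n^i$ and $z=u-v$. The energy inequality for $u$, and the equation for $u$ tested with $v$, give
\[
\|z\|_J^2\le\int_J\big\{\CR[v,f^*]z-B(z,v,z)\big\}\,dt .
\]
For almost every $t$ we have $z(t)\in L^4$ by \eqref{lor}, so a cut-off shows that $B(z,z,z)=0$. Hence
\[
|B(z,v,z)|=|B(z,u,z)|\le\tfrac12\|z\|^2,
\]
and \eqref{final} yields $\|u-v_n^i\|_J=o(1)$ for $i=1,2,3$. This is impossible for large $n$, since $V^1\ne V^2$.

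Finally, $\eps=|\beta|/|F|<1/j$ for large $n$. We undo the rotation of Step 3, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Proposition \ref{step} successively for $j=1,2,\dots$, each time to the domain $\Omega_{j-1}$ of the preceding step. The radius of the ball in which the domain is left unchanged is taken larger than $j$, $R_0$ and all earlier radii $R_1$, and so large that this ball contains $\supp f_0$ and $\partial\Omega_{j-1}$. We obtain exterior domains $\Omega_1\supset\Omega_2\supset\cdots$ and numbers $\eps_j<1/j$ and $\eps_j'$.

The set $\Omega=\bigcap_j\Omega_j$ coincides with $\Omega_j$ in balls which contain $\partial\Omega_j$ and exhaust $\IR^3$. Hence it is a domain. By (a) it is uniformly smooth, since for each $l$ all but finitely many compact parts of its boundary have $C^l$ norms at most $1$. By (b), assertions (i)--(iii) hold in $\Omega$ for every $j$.
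\end{proof}

\begin{rem}
(i) Proposition \ref{step}(b) also applies to $\Omega=\Omega_j$. These are exterior domains whose local boundary regularity is bounded uniformly in $j$, and $f_0$ is fixed. Hence the smallness thresholds in the theorems of \cite{Yam,GS,ES,FT}, already for a boundary at rest, cannot be bounded from below in terms of the local regularity of the boundary. They depend on the geometry at large scales.

(ii) The domain $\Omega$ depends on $f_0$, and we prove non-uniqueness near a sequence of amplitudes, not for every small amplitude. The theorem makes no assertion about special non-compact geometries such as perturbed half spaces.
\end{rem}

\end{document}
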